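\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\No}{N_{\rm out}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Two Periods of the Conductance Oscillations in Narrow Channels\\
with Anharmonic Confinement and Long-Range Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment \cite{kaw} on the letter of Johnson and Payne (JP) \cite{jp}, Kawakami added spin exchange to their solvable model of a narrow channel. He found that the spacing of the conductance peaks alternates between $\hbar\omega_0\lambda$ and $\hbar\omega_0(\lambda+1)$. This result, however, like the later exact solutions with more spin components \cite{vok}, needs an exactly harmonic confinement and an exactly inverse-square interaction. For other potentials there are the Thomas-Fermi approximation \cite{sb} and rigorous lower bounds \cite{ls} for spinless particles. These concern the leading order of the energy, while the spacing is a correction of relative order $N^{-2}$. Luttinger-liquid theory does predict charge and spin addition energies \cite{kl}, and it extends to traps \cite{dub}, but it takes the low-energy theory as an assumption.

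Here we prove from the microscopic Hamiltonian that the two periods appear at large $N$ in any smooth single well, also when a smooth long-range repulsion is added. We determine both periods, and find that their difference is $\hbar$ times the classical frequency at the Fermi level. To our knowledge the spacings have not been derived for this model outside the solvable case.

We set $m^*=1$, $x_{ij}=x_i-x_j$, and consider
\begin{equation}
H=H_0+\sum_iV_0(x_i)+\hbar\sum_{i<j}U(x_{ij}),\qquad
H_0=-\frac{\hbar^2}{2}\sum_i\partial_i^2+\hbar^2\sum_{i<j}\frac{\lambda(\lambda+P^\sigma_{ij})}{x_{ij}^2},
\end{equation}
where $H_0$ is the exchange model of ref.~\cite{ph}, with $\lambda\ge0$. The function $U$ is real, smooth and positive definite. Examples are $U=0$ and the softened Coulomb potential $(x^2+1)^{-1/2}$. The factor $\hbar$ makes the charging energy comparable to the level spacing. Admissible states are $\psi=\prod_{i<j}|x_{ij}|^\lambda\Phi$, with $\Phi$ smooth, compactly supported and antisymmetric under exchange of electrons. The ground-state energy $E(N)$ is the infimum of $\av H$ over normalized admissible states. As in refs.~\cite{jp,kaw}, the peak spacing is $\delta(N)=E(N+1)+E(N-1)-2E(N)$.

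Put $g=\lambda+\frac12$. At chemical potential $\mu$, let $V$ be the self-consistent potential,
\[
V=V_0+\frac{1}{\pi g}\,U*p,\qquad p(x)=\sqrt{2(\mu-V(x))_+}\,.
\]
We assume that $V$ is a smooth single well. That is, $V<\mu$ on a bounded interval $(x_-,x_+)$, $V>\mu$ outside $[x_-,x_+]$, $V'(x_\pm)\neq0$, and $\liminf_{|x|\to\infty}V>\mu$. Define
\begin{gather}
N_0=\frac{1}{\pi g\hbar}\int p\,dx,\qquad \frac{\pi}{\Omega}=\int_{x_-}^{x_+}\frac{dx}{p},\nonumber\\
E_C=\hbar\inf_\varrho\Big[\pi g\int p\varrho^2dx+\iint U(x-x')\varrho(x)\varrho(x')\,dx\,dx'\Big]-g\hbar\Omega,\label{EC}
\end{gather}
where $\varrho$ runs over real functions on $(x_-,x_+)$ with $\int\varrho=1$.

\medskip\noindent
\textit{Theorem. Let $\hbar\to0$ with $\lambda,V_0,U,\mu$ fixed and $N-N_0$ bounded. Then $\delta(N)=\delta_1+o(\hbar)$ for odd $N$ and $\delta(N)=\delta_2+o(\hbar)$ for even $N$, where}
\begin{equation}
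\delta_1=E_C+\hbar\Omega\lambda,\qquad \delta_2=E_C+\hbar\Omega(\lambda+1).\label{main}
\end{equation}
\textit{If $U=0$, then $E_C=0$ and the error is $O(\hbar^{11/10})$.}
\medskip

The proof writes $H_0$ as a sum of squares and deforms the squares to fit the well. We bound the remainder by the squares themselves, and construct a state on which they nearly vanish. The long-range repulsion is treated last.

Throughout, $\gamma=1/10$, constants $C$ do not depend on $\hbar$, $N$ or the state, and a primed sum runs over distinct indices. Let $\bm\sigma_i$ be the Pauli matrices, $s_{ij}=\bm\sigma_i\cdot\bm\sigma_j$, and $\mathbf S$ the total spin. We introduce the measures
\[
d\nu=\frac{p\,dx}{\pi},\qquad \eta=g\sum_i\delta_{x_i}-\frac{\nu}{\hbar},\qquad \mathbf m=\sum_i\bm\sigma_i\delta_{x_i},
\]
and write $\eta(F)=\int F\,d\eta$. Thus $\eta(1)=g(N-N_0)$ and $\mathbf m(1)=2\mathbf S$. Up to a linear function of $N$, which drops out of $\delta$, we have $H=H'+H_C$ with
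\[
H'=H_0+\sum_i(V(x_i)-\mu),\qquad H_C=\frac{\hbar}{2g^2}\iint U\,d\eta\,d\eta\ge0 .
\]

We begin with the sum of squares. Let $f(x)$ and $\kappa(x,x')$ be real and smooth, and put $f_i=f(x_i)$, $\phi_{ij}=1/x_{ij}+\kappa(x_i,x_j)$ and
\begin{gather*}
Q_i=\hbar\partial_i+f_i-\hbar\sum_{j\ne i}\phi_{ij}\Big(g+\frac{s_{ij}}6\Big),\qquad
\bm\Lambda_i=\sum_{j\ne i}\phi_{ij}\Big(\bm\sigma_j-\frac13\bm\sigma_is_{ij}\Big),\\
\cP=\frac12\sum_i\big(Q_i^\dagger Q_i+c\hbar^2\bm\Lambda_i^\dagger\cdot\bm\Lambda_i\big),\qquad c=\frac{6g-1}{24}>0 .
\end{gather*}
These are Knizhnik-Zamolodchikov and null-vector operators. The $\bm\Lambda_i$ are known from spin chains \cite{ncs}, and Zhang, Wu and Tu \cite{zwt} used the same combination for a special solvable kernel. We shall exploit the freedom in $\kappa$.

The triplet part of $\Phi$ in a pair $ij$ vanishes at $x_i=x_j$. Hence $Q_i\psi$ and $\bm\Lambda_i\psi$ are again $\prod|x_{ij}|^\lambda$ times smooth functions. Integration by parts then gives no boundary terms, and $\cP\ge0$.

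To expand $\cP$, use $s_{ij}^2=3-2s_{ij}$ and $s_{ij}s_{ik}+s_{ik}s_{ij}=2s_{jk}$. Since $\delta^{\alpha\beta}-\frac13\sigma^\alpha\sigma^\beta$ is an orthogonal projection,
\[
\bm\Lambda_i^\dagger\cdot\bm\Lambda_i=\frac23\sum_{j\neq i}\phi_{ij}^2(3+s_{ij})+\frac23\sump_{j,k\neq i}\phi_{ij}\phi_{ik}s_{jk}.
\]
In $2\cP/\hbar^2$ the coefficient of $\phi_{ij}\phi_{ik}$ is therefore $g^2+\frac g6(s_{ij}+s_{ik}+s_{jk})$, which is symmetric in all three indices. The coefficients of $\phi_{ij}^2$ and $\partial_i\phi_{ij}$ are $g^2+\frac g2+(\frac g2-\frac1{12})s_{ij}$ and $g+\frac16s_{ij}$, and their difference is $\lambda(\lambda+P_{ij}^\sigma)$. Thus
\begin{align}
\cP={}&H_0+\frac12\sum_i(f_i^2-\hbar f_i')-\hbar\sump_{i,j}f_i\phi_{ij}\Big(g+\frac{s_{ij}}6\Big)\nonumber\\
&+\frac{\hbar^2}6\sump_{i,j,k}\Theta_{ijk}\Big(g^2+\frac g2s_{ij}\Big)+\hbar^2\sump_{i,j}(u_{ij}+v_{ij}s_{ij}),\label{sos}
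\end{align}
with $\Theta_{123}=\phi_{12}\phi_{13}+\phi_{21}\phi_{23}+\phi_{31}\phi_{32}$. The kernels $u,v$ are symmetrized linear combinations of $\phi_{ij}^2-x_{ij}^{-2}$ and $\partial_i\phi_{ij}+x_{ij}^{-2}$. All poles cancel in $\Theta,u,v$, which are smooth and bounded by $C(\sup|\kappa|^2+\sup|\nabla\kappa|)$.

Our first use of (\ref{sos}) is to exclude large charge fluctuations. Choose compact intervals $I_0\subset I$ with $[x_-,x_+]$ in the interior of $I_0$, a number $\varepsilon_0>0$, and a smooth $\tilde V\le V$ such that
\[
\tilde V=V\ \text{on }I_0,\qquad \tilde V>\mu\ \text{off }[x_-,x_+],\qquad \tilde V=\mu+\varepsilon_0\le V-\varepsilon_0\ \text{off }I .
\]
If $\No$ counts the electrons outside $I$, then $\sum_i(V-\tilde V)(x_i)\ge\varepsilon_0\No$. We measure the fluctuation by
\[
D=\hbar\sup\{|\eta(F)|:\ |F|\le1,\ |dF/dx|\le1\}.
\]

Let $h=\hbar^{1/3}$ and $1/(x+ih)=\beta(x)-i\pi\alpha(x)$, so that $\alpha$ is the Poisson kernel. Take $f=0$ and $\kappa(x,x')=-\beta(x+x_0-x')$, and average (\ref{sos}) over $x_0$ with weight $\alpha(x_0)$. Write $\cG_j=1/(z-x_j+ih)=\beta_j-i\pi\alpha_j$. The part of $\Theta_{123}$ quadratic in $\kappa$ averages to $\sum_{\rm cyc}\int\alpha_1\beta_2\beta_3\,dz$. This equals $\pi^2\int\alpha_1\alpha_2\alpha_3\,dz$, because $\int\cG_1\cG_2\cG_3\,dz=0$. The linear part averages to
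\[
\sum_{\rm cyc}{\rm Re}\frac1{(x_{12}+2ih)(x_{32}+2ih)}=\frac1{2\pi}\sum_{\rm cyc}{\rm Im}\int\cG_1\bar\cG_2\cG_3\,dz=-2\pi^2\int\alpha_1\alpha_2\alpha_3\,dz .
\]
So $\Theta_{123}$ averages to $-\pi^2\int\alpha_1\alpha_2\alpha_3\,dz$. The terms with $u,v$ are $O(h^{-2})$, and so is the cost of restoring coinciding indices. With $\nu_h=g\hbar\sum_j\alpha_j$ and $\mathbf m_h=\sum_j\bm\sigma_j\alpha_j$ we obtain
\[
H_0\ge\frac{\pi^2}{6g\hbar}\int\nu_h^3\,dz+\frac{\pi^2\hbar}{12}\int\nu_h\mathbf m_h^2\,dz-\frac{C}{h^2}.
\]
The spin term is nonnegative, and we drop it.

Convolution with $\alpha$ changes a bounded Lipschitz function by $O(h|\log h|)$. This applies to $\tilde V$, and it also gives $D\le\|\nu_h-\nu\|_1+Ch|\log h|$. For $t\ge0$ and $\nu=p/\pi$,
\[
\frac{\pi^2}6(t^3-\nu^3)+(\tilde V-\mu)(t-\nu)=\frac{\pi^2}6(t-\nu)^2(t+2\nu)+(\tilde V-\mu)_+t .
\]
At $t=\nu_h$ the integral of the right side is at least $C^{-1}\|\nu_h-\nu\|_1^3$. Here we use H\"older's inequality on $I$ and the boundedness of $\int\nu_h$ off $I$. Therefore
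\begin{equation}
H'\ge\frac{e_0}{\hbar}+\frac{D^3}{C\hbar}-C\hbar^{-2/3}|\log\hbar|,\qquad e_0=-\frac1{3\pi g}\int p^3dx .\label{rough}
\end{equation}

Next we fit the squares to the well, using the time of flight as in ref.~\cite{dub}. Set $y(x)=-\cos(\Omega\int_{x_-}^xdx/p)$ in the well, and $y=\pm\cosh(\Omega\int_{x_\pm}^x[2(\tilde V-\mu)]^{-1/2}dx)$ to its right and left. Near a turning point the modulus of the integral taken from that point is $|x-x_\pm|^{1/2}$ times a smooth positive function, and $\cos\sqrt t$ is entire in $t$. So $y$ is a smooth increasing diffeomorphism of the line, and
\begin{equation}
2(\tilde V-\mu)\,a(y)=\Omega^2(y^2-1),\qquad a(y)=y'(x)^2 .\label{ay}
\end{equation}
Outside $J=y(I)$ we have $a=\Omega^2(y^2-1)/2\varepsilon_0$. From now on functions and measures are also regarded as depending on $y$. Then $\nu$ has the density $\Omega\sqrt{1-y^2}/\pi a$ on $[-1,1]$. Square brackets denote divided differences, for example $a[y,z]=(a(y)-a(z))/(y-z)$. We choose
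\[
\phi_{ij}=\frac{y'(x_i)}{y_i-y_j},\qquad f=f_0+\hbar y'B_*(y),\qquad f_0=\frac{\Gamma(y)}{y'},\qquad\Gamma(y)=\Omega y+\int a[y,z]\,d\nu(z),
\]
where $B_*\in C_c^\infty$ is fixed below. This gives $\Theta_{123}=a[y_1,y_2,y_3]$ and
\begin{equation}
\Gamma[y,z]-\int a[y,z,z']\,d\nu(z')=\Omega .\label{key}
\end{equation}
The functions $f_0$, $df_0/dx$ and $\Gamma'$ are bounded. So are $\kappa=\partial_x\log\int_0^1y'(tx+(1-t)x')\,dt$ and its gradient, because $|y''|+|y'''|\le Cy'$.

One more identity is needed. Let $\cH\varphi(y)={\rm P}\!\int\varphi(z)\,dz/(y-z)$ and $q={\rm sgn}(y)\sqrt{(y^2-1)_+}$. Then $\cH(a\nu)=\Omega(y-q)$, so $\Gamma=a\cH\nu+\Omega q$. Apply the product rule \cite{tri}
\[
\cH(\varphi_1\cH\varphi_2+\varphi_2\cH\varphi_1)=\cH\varphi_1\,\cH\varphi_2-\pi^2\varphi_1\varphi_2
\]
to $a\nu$ and $\nu$. It gives $\cH(\Gamma\nu)=\Omega|\nu|-\Omega q\cH\nu-\pi^2a\nu^2$, where $|\nu|=\int d\nu$. With (\ref{ay}) it follows that
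\begin{equation}
\int\Gamma[y,z]\,d\nu(z)=\Gamma\cH\nu-\cH(\Gamma\nu)=f_0^2-2(\tilde V-\mu)-\Omega|\nu| .\label{one}
\end{equation}

In terms of $n=g\hbar\sum_i\delta_{y_i}=\nu+\hbar\eta$, the main terms of $\cP-H_0$, with coinciding indices included, are
\begin{align*}
&\frac1{g\hbar}\Big(\frac12\int f_0^2\,dn-\frac12\iint\Gamma[y,z]\,dn\,dn+\frac16\iiint a[y,z,z']\,dn\,dn\,dn\Big)\\
&\qquad-\frac\hbar{12}\iint\Big(\Gamma[y,z]-\int a[y,z,z']\,dn(z')\Big)d\mathbf m(y)\cdot d\mathbf m(z).
\end{align*}
We expand this in $\eta$ and $\mathbf m$. The constant term is $-(6g\hbar)^{-1}\int p^2d\nu$, by (\ref{key}), (\ref{one}) and $\iint\Gamma[y,z]\,d\nu\,d\nu=2\int f_0^2d\nu$. The linear term is $\eta(\tilde V-\mu)/g$, by (\ref{key}) and (\ref{one}). These two add up to $\sum_i(\tilde V(x_i)-\mu)-e_0/\hbar$. By (\ref{key}) both quadratic terms depend only on the total charge and spin. They equal $-\frac12g\hbar\Omega(N-N_0)^2$ and $-\frac13\hbar\Omega\mathbf S^2$.

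All the other terms of $\cP-H_0$ have the form
\[
\hbar\sum_i\ell_0(x_i)+\hbar^2\sum_i\ell_1(x_i)+\hbar^2\sum_{i,j}(\tilde u_{ij}+\tilde v_{ij}s_{ij}),
\]
with smooth bounded functions independent of $\hbar$ and $N$, and with $\tilde u,\tilde v$ symmetric. They contain the linear term $\hbar\eta(\ell)/g$, where $\ell=\ell_0+(2/g)\int\tilde u(\cdot,z)\,d\nu(z)$. This is as large as the spacing, so it must be removed. The contribution of $B_*$ to $\ell$ is $\Xi B_*$, where
\[
\Xi B=\Gamma B-\int(aB)[y,z]\,d\nu(z)=\Omega\Big(yB(y)-\frac1\pi\int_{-1}^1B[y,z]\sqrt{1-z^2}\,dz\Big).
\]
The Chebyshev polynomials satisfy $\Xi T_k'=k\Omega T_k$. Fix $\chi_J\in C_c^\infty$ equal to 1 on $J$. For smooth $F$,
\begin{equation}
B_F(y)=\frac{\chi_J(y)}{\pi\Omega}\int_{-1}^1\frac{F[y,z]\,dz}{\sqrt{1-z^2}}\quad\text{obeys}\quad\Xi B_F=F-\frac1\pi\int_{-1}^1\frac{F\,dz}{\sqrt{1-z^2}}\quad\text{on }J.\label{inv}
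\end{equation}
Indeed $B_{T_k}=T_k'/k\Omega$ on $J$ for $k\ge1$, and polynomials are dense in $C^2(J)$. We use (\ref{inv}) to choose $B_*$ so that $\ell$ is constant on $J$. The outcome is
\begin{equation}
H'=L(N)+\hbar\Omega\Big[\frac g2(N-N_0)^2+\frac{\mathbf S^2}3\Big]+\cP+\sum_i(V-\tilde V)(x_i)-R,\label{dec}
\end{equation}
where $L(N)=e_0/\hbar+e_1+\hbar e_2+\hbar e_3(N-N_0)$ with constants $e_j$, and
\begin{align*}
R=\hbar^2\Big\{&\iiint a[y,z,z']\Big(\frac{d\eta\,d\eta}{6g}+\frac{d\mathbf m\cdot d\mathbf m}{12}\Big)d\eta\\
&+\iint\Big(\frac{\tilde u}{g^2}\,d\eta\,d\eta+\tilde v\,d\mathbf m\cdot d\mathbf m\Big)+\frac{\eta(\ell_1)}g\Big\}+O(\hbar\No).
\end{align*}
Multiplying $\tilde u,\tilde v,\ell_1$ by $\chi_J$ in each variable changes $R$ only by $O(\hbar\No)$, and we do so. Every kernel in $R$ is then a superposition $\int e^{i\mathbf k\cdot\mathbf y}d\varpi(\mathbf k)$ for which all the norms $\|\cdot\|_r=\int(1+|\mathbf k|)^rd|\varpi|$ are finite. For divided differences this follows from $b[y,z]=\int_0^1b'(ty+(1-t)z)\,dt$ and its second-order analogue.

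We now estimate $R$. Call a normalized admissible state \textit{good} if $D\le3\hbar^\gamma$ on its support. On that support
\begin{equation}
\No\le C\hbar^{\gamma-1},\qquad|\eta(e^{iky})|\le C(1+|k|)\hbar^{\gamma-1}.\label{pt}
\end{equation}
For a good state $\psi$ define
\[
\cE^2=1+\av{\mathbf S^2}+\frac{\av{\cP+\No}}{\hbar},\qquad
M_r=\sup_k\frac{\|\eta(e^{iky})\psi\|+\sum_{l=1}^3\|m^{(l)}(e^{iky})\psi\|}{(1+|k|)^r}.
\]
We claim that for some fixed $r$
\begin{equation}
M_r\le C\cE,\qquad\text{and hence}\qquad|\av R|\le C\hbar^{1+\gamma}\cE^2 .\label{fl}
\end{equation}
The second bound follows from the first on applying (\ref{pt}) to one factor $\eta$ in the cubic terms. We prove the first by an operator version of the loop-equation bootstrap of random matrix theory \cite{rmt}.

For real $B\in C_c^\infty$ put $t=y'B$, $b=aB$ and
\[
Z=\sum_it_iQ_i,\qquad Z_s=\sum_it_i\big(\sigma_i^{(3)}Q_i-6c\hbar\Lambda_i^{(3)}\big).
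\]
Since $\bm\sigma_is_{ij}=\bm\sigma_j+i\bm\sigma_j\times\bm\sigma_i$,
\[
\bm\sigma_iQ_i-6c\hbar\bm\Lambda_i=\bm\sigma_i(\hbar\partial_i+f_i)-\hbar\sum_{j\neq i}\phi_{ij}\Big[g(\bm\sigma_i+\bm\sigma_j)-\frac{i\lambda}2\bm\sigma_j\times\bm\sigma_i\Big].
\]
The Hermitian parts of $Z$ and $Z_s$ are therefore
\begin{align}
X&=\frac{\eta(\Xi B)}g-\hbar\iint b[y,z]\Big(\frac{d\eta\,d\eta}{2g}+\frac{d\mathbf m\cdot d\mathbf m}{12}\Big)+\hbar\sum_i\omega(x_i),\label{X}\\
X_s&=m^{(3)}(\Xi B)-\hbar\iint b[y,z]\,dm^{(3)}d\eta+\hbar\sum_i\sigma_i^{(3)}\omega_s(x_i),\nonumber
\end{align}
where $\omega,\omega_s$ are combinations of $B$ and $B'$ with fixed smooth coefficients. The term of order $1/\hbar$ in $X$ vanishes because $\Gamma=a\cH\nu$ on $[-1,1]$. For real $F$, commuting $\eta(F)$ and $m^{(3)}(F)$ with the anti-Hermitian parts gives
\begin{align*}
{\rm Re}\av{\eta(F)Z}={}&\av{\eta(F)X}-\frac{g\hbar}2\sum_i\av{b(y_i)F'(y_i)},\\
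{\rm Re}\av{m^{(3)}(F)Z_s}={}&\av{m^{(3)}(F)X_s}-\frac\hbar2\sum_i\av{b(y_i)F'(y_i)}\\
&+\frac{\lambda\hbar}2\sump_{i,j}\av{b(y_i)F[y_i,y_j](\sigma_i^{(1)}\sigma_j^{(1)}+\sigma_i^{(2)}\sigma_j^{(2)})}.
\end{align*}

Take $F=\cos ky$ or $\sin ky$ and $B=B_F$, and let $\lesssim$ denote a bound up to a polynomial in $|k|$ that may depend on $r$. The Schwarz inequality gives $\|Z\psi\|^2+\|Z_s\psi\|^2\lesssim N\av\cP\lesssim\cE^2$. By (\ref{inv}) and $\|\No\psi\|^2\le N\av\No$, replacing $\Xi B$ by $F$ changes $X\psi$ and $X_s\psi$ by vectors of norm $\lesssim\cE$. The single sums with a factor $\hbar$ are $\lesssim1$. The kernels $b[y,z]$ and $b(y)F[y,z]$ have $\|\cdot\|_{2r}\lesssim1$, so by (\ref{pt}) the terms containing them are $\lesssim1+\hbar^\gamma M_r^2$. Thus
\[
\|\eta(F)\psi\|^2\lesssim\cE\|\eta(F)\psi\|+1+\hbar^\gamma M_r^2,
\]
and the same holds with $m^{(3)}$ in place of $\eta$. The other spin components follow by rotating the axes. So for every $r$ there is an $r'$ with $M_{r'}^2\le C_r(\cE^2+\hbar^\gamma M_r^2)$. Starting from $M_0\le C/\hbar$ and iterating $2/\gamma$ times proves (\ref{fl}).

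We can now show that the ground-state energy of $H'$ is
\begin{equation}
E'(N)=L(N)+\hbar\Omega\Big[\frac g2(N-N_0)^2+\frac{1-(-1)^N}{8}\Big]+O(\hbar^{1+\gamma}).\label{en}
\end{equation}
For good states the lower bound follows from (\ref{dec}) and (\ref{fl}). The nonnegative terms $\cP$, $\varepsilon_0\No$ and $\hbar\Omega\mathbf S^2/3$ absorb the corresponding parts of $R$, and $\mathbf S^2\ge3/4$ for odd $N$. States supported in $D\ge\hbar^\gamma$ lie far higher by (\ref{rough}), because $3\gamma<1/3$. Since $|\partial_iD|\le g\hbar$, there are smooth symmetric functions with $\chi_1^2+\chi_2^2=1$, supported in $D\le3\hbar^\gamma$ and $D\ge\hbar^\gamma$ respectively, with $|\partial_i\chi_l|\le C\hbar^{1-\gamma}$. Splitting a state into $\chi_1\psi$ and $\chi_2\psi$ changes its energy by $\frac12\hbar^2\sum_l\av{|\nabla\chi_l|^2}=O(\hbar^{3-2\gamma})$. This proves the lower bound for all states.

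For the upper bound we use the Vandermonde product in the variable $y$,
\[
\psi_0=\Phi_0(y,\sigma)\prod_{i<j}|y_i-y_j|^\lambda\prod_ie^{-W(x_i)/\hbar},\qquad dW/dx=f .
\]
Here $\Phi_0$ is the Slater determinant of the powers $1,y,y^2,\dots$, with $\lceil N/2\rceil$ up spins and $\lfloor N/2\rfloor$ down spins. Its total spin is $0$ or $\frac12$. In the special case $\lambda=\kappa=0$, $\hbar=1$, $f=x$, eq.~(\ref{sos}) reads $\cP=\frac12\sum_i(x_i^2-\partial_i^2)-N^2/4-\mathbf S^2/3$. This vanishes on the free ground state $\Phi_0(x,\sigma)e^{-\sum x_i^2/2}$, so each square annihilates that state. Rewriting these first-order relations in $y$ gives $Q_i\psi_0=\bm\Lambda_i\psi_0=0$ in the general case.

It remains to cut $\psi_0$ off to a good state, which we do with log-gas estimates of a standard type \cite{rmt}. Restrict $|\psi_0|^2$ to $I_0^N$ and normalize it. For symmetric events we may fix the spins $\tau_i=\pm1$. Let $w(y)=\int\log|y-z|\,d\nu(z)$, a Lipschitz function. Since $dW/dy=\cH\nu+\Omega q/a+O(\hbar)$, we may take $W=w+\zeta+O(\hbar)$, with $\zeta=0$ on $[-1,1]$ and $\zeta>0$ outside. Up to a factor $e^{O(1)}$ per electron, the weight is $e^{\mathcal L}$ with
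\[
\mathcal L=\sum_{i<j}(2g+\tau_i\tau_j)\log|y_i-y_j|-\frac2\hbar\sum_i(w+\zeta)(y_i)+\frac{\nu(w)}{g\hbar^2}.
\]
The mean of $\mathcal L$ for independent $y_i$ of law $\nu/|\nu|$ is $O(N)$. By Jensen's inequality the total weight is at least $e^{-CN}$.

Since $2g+\tau_i\tau_j\ge0$, we can bound $\mathcal L$ from above by replacing $\log|y|$ with
\[
l_\theta(y)=\tfrac12\log(y^2+\theta^2)=\int_0^\infty(e^{-k}-e^{-\theta k}\cos ky)\frac{dk}k,\qquad 0\le l_\theta*\nu-w\le C\theta .
\]
Put $m=\sum_i\tau_i\delta_{y_i}$, $\eta_k=\eta(e^{iky})$ and $m_k=m(e^{iky})$. Then $\eta_0,m_0=O(1)$ and $|\eta_k-\eta_0|+|m_k-m_0|\le C|k|/\hbar$. Taking $\theta=\hbar$ gives
\[
\mathcal L\le\iint l_\hbar(y-z)\Big(\frac{d\eta\,d\eta}g+\frac{dm\,dm}2\Big)+CN\log N\le C'N\log N-\frac{\mathcal K}{C'},
\]
where $\mathcal K=\int_\hbar^{1/\hbar}(|\eta_k|^2+|m_k|^2)\,dk/k$. Hence $\mathcal K\le CN\log N$ except with probability $e^{-N}$. A function $F$ on $y(I_0)$ with $|F|,|F'|\le1$ has an extension with $\int(1+k^2)|\hat F|^2dk\le C$. Split its Fourier integral at $|k|=\hbar$ and $1/\hbar$, and use the Schwarz inequality. Outside the exceptional event this gives, for all such $F$ at once,
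\begin{equation}
|\eta(F)|+|m(F)|\le C\sqrt{N\log N}.\label{conc}
\end{equation}
In particular $D\le\hbar^\gamma$.

Now fix all electrons but the $i$th, and suppose that they satisfy (\ref{conc}), with a larger constant. Up to $O(1)$, the logarithm of the conditional weight of $y_i=y$ is
\[
\sum_{j\ne i}(2g+\tau_i\tau_j)\log|y-y_j|-2(w+\zeta)(y)/\hbar .
\]
By (\ref{conc}) applied to $l_\theta$, this is at most $(C\theta-2\zeta(y))/\hbar+o(N)$ for each fixed $\theta$. By (\ref{conc}) applied to $w$, its mean under $\nu/|\nu|$ is $o(N)$, so the conditional normalization is at least $e^{-o(N)}$. All electrons therefore lie in any given neighborhood of $[x_-,x_+]$, except with probability $O(e^{-N/C})$.

Take $\chi=\chi_1\prod_i\chi_0(x_i)$, where $\chi_0$ is smooth, supported in $I_0$, and equal to 1 near $[x_-,x_+]$. After normalization $\chi\psi_0$ is good, and $\No=0$ and $V=\tilde V$ on its support. Also $\av\cP=\frac12\hbar^2\|\psi_0\nabla\chi\|^2/\|\chi\psi_0\|^2$ is exponentially small. Equations (\ref{dec}) and (\ref{fl}) now give the upper bound in (\ref{en}). The second difference of (\ref{en}) is $\hbar\Omega[g+\frac12(-1)^N]+O(\hbar^{1+\gamma})$, which proves the theorem for $U=0$.

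Finally we restore $H_C$. Let $U_d=\sum_{j,k=0}^dU_{jk}T_j(y)T_k(z)$ be the Bernstein polynomial of the kernel $U$ on a square containing $({\rm supp}\,\chi_J)^2$. The matrix $(U_{jk})$ is positive semidefinite, and $U_d\to U$ with all derivatives. Put
\[
\xi_0=g(N-N_0),\qquad\xi_k=\eta(\chi_JT_k)\quad(k\ge1),\qquad H_d=\frac{\hbar}{2g^2}\sum_{j,k=0}^dU_{jk}\xi_j\xi_k .
\]
The kernel of $H_C-H_d$ is $\chi_J(y)\chi_J(z)(U-U_d)$ plus a kernel that vanishes on $J^2$ and is bounded and Lipschitz in $x,x'$. The latter contributes at most $C_d\hbar^\gamma\No$ on good states. Given $\varepsilon>0$, (\ref{fl}) therefore shows that for large $d$
\begin{equation}
|\av{H_C-H_d}|\le(\varepsilon+C_d\hbar^\gamma)\hbar\cE^2.\label{app}
\end{equation}

Apply (\ref{X}) with $B=(\chi_JT_k)'$, and denote the corresponding $t,Z,X$ by $t^k,Z_k,X_k$. On good states
\begin{gather*}
X_k=\frac{k\Omega}g(\xi_k-\bar\xi_k)+O(\hbar^\gamma+\No)+\text{the double integral in (\ref{X})},\\
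\hbar\sum_it^j_it^k_i=\frac1g\int aT_j'T_k'\,d\nu+O(\hbar^\gamma)=\frac{\Omega k^2}{2g}\delta_{jk}+O(\hbar^\gamma),
\end{gather*}
with constants $\bar\xi_k$. Let $G$ be a real quadratic polynomial in $\xi_1,\dots,\xi_d$, with derivatives $G_k$ and $G_{kk}$. Let $\cP_G\ge0$ be $\cP$ with $Q_i$ replaced by $Q_i+\hbar\partial_iG$. Then $\cP_G-\cP$ is the Hermitian part of $g\hbar\sum_kG_kZ_k$ plus $\frac12\hbar^2|\nabla G|^2$. By (\ref{pt}) and (\ref{fl}),
\begin{equation}
\av{\cP_G-\cP}=\hbar\Omega\sum_{k=1}^d\Big\langle kG_k(\xi_k-\bar\xi_k)+\frac{gk^2}4(G_k^2-G_{kk})\Big\rangle+O_d(\hbar^{1+\gamma}\cE^2).\label{PG}
\end{equation}

To choose $G$, consider the $d$-dimensional harmonic oscillator
\[
\Omega\sum_{k=1}^d\Big[-\frac{gk^2}4\frac{\partial^2}{\partial\xi_k^2}+\frac{(\xi_k-\bar\xi_k)^2}g-\frac k2\Big]+\frac1{2g^2}\sum_{j,k=0}^dU_{jk}\xi_j\xi_k ,
\]
in which $\xi_0$ is a parameter. Let $e(\xi_0)\ge0$ be its lowest eigenvalue, and write its ground state as $\exp[-G-\sum_k(\xi_k-\bar\xi_k)^2/gk]$. The quadratic part of $G$ is nonnegative, because the matrix square root is monotone. The eigenvalue equation turns (\ref{PG}) into
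\begin{equation}
\av{\cP+H_d}=\av{\cP_G}+\hbar e(\xi_0)+O_d(\hbar^{1+\gamma}\cE^2).\label{osc}
\end{equation}
Evaluating this on $\chi\psi_0$ and using (\ref{fl}) gives $e\le C+C_d\hbar^\gamma$, with $C$ independent of $d$.

The lower bound now proceeds as before. A fraction $O(\varepsilon)$ of $\cP+H_d$, $\varepsilon_0\No$ and $\hbar\Omega\mathbf S^2/3$ absorbs the errors in (\ref{fl}), (\ref{app}) and (\ref{osc}), and (\ref{rough}) still holds because $H_C\ge0$.

For the upper bound take $\chi e^{-G}\psi_0$. The squares in $\cP_G$ annihilate $e^{-G}\psi_0$. The log-gas estimates carry over: $G\ge-C_dN$, its mean for independent electrons is $O(N)$, and under (\ref{conc}) moving one electron changes it by $o(N)$. So $\av{\cP_G}$ is exponentially small, and (\ref{osc}) gives $\cE\le C$. For small $\hbar$ the ground-state energy of $H'+H_C$ is therefore
\[
E'(N)+\hbar e(\xi_0)+O(\varepsilon\hbar),
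\]
with an implied constant independent of $d$.

The frequencies of the oscillator do not depend on $\xi_0$. Hence $\hbar e$ is a quadratic polynomial in $N$, with second difference
\[
\hbar\min_{z_0=1}\Big[2g\Omega\sum_{k=1}^dz_k^2+\sum_{j,k=0}^dU_{jk}z_jz_k\Big].
\]
For $z_k=\int T_k(y)\varrho\,dx$, Parseval's identity gives $\pi\int p\varrho^2dx=\Omega(1+2\sum_{k\ge1}z_k^2)$. The second difference is thus (\ref{EC}) with $U_d$ in place of $U$. It tends to $E_C$ as $d\to\infty$, because $(\int|\varrho|)^2\le(\pi/\Omega)\int p\varrho^2$. Since $\varepsilon$ is arbitrary, the theorem is proved.

For $V_0=\frac12\omega_0^2x^2$ and $U=0$, eq.~(\ref{main}) returns the two periods of ref.~\cite{kaw}. For $V_0=x^{2l}$ with integer $l\ge2$ and $U=0$, scaling turns the theorem into a statement about $N\to\infty$ at fixed $\hbar$. The frequency $\Omega$ then grows as $N^{(l-1)/(l+1)}$, but the ratio of the periods still tends to $\lambda/(\lambda+1)$. The ratio $7.5:8.5$ found in ref.~\cite{kaw} for JP's parameters is thus independent of the shape of the well at large $N$. A long-range repulsion enters only through the self-consistent well and the common shift $E_C$, so that $\delta_2-\delta_1=\hbar\Omega$ in every case. At $\lambda=0$ we recover the constant-interaction values $E_C$ and $E_C+\hbar\Omega$. The theorem is asymptotic, and it keeps the specific exchange term of refs.~\cite{kaw,ph}. Within that model it shows that the two periods do not depend on exact solvability.

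\end{document}
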